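\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\sloppy
\title{Harmonic Forms, Heat Flow, and\\ the Vanishing of Seiberg-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a pointwise gradient estimate for self-dual harmonic $2$-forms on
compact anti-self-dual Einstein $4$-manifolds of negative scalar curvature.
It yields a universal inequality between LeBrun's invariants $\nu$ and
$\theta$, and lowers the threshold in his vanishing theorem for
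Seiberg-Witten invariants from $2-\sqrt3=0.2679\ldots$ to $0.262$.
We also prove a uniform version of Armstrong's non-existence theorem.
As a result, the constant $4/3$ in LeBrun's bound for basic classes can be
replaced by a smaller one, valid for all compact real-hyperbolic and
reverse-oriented complex-hyperbolic $4$-manifolds.
\end{abstract}

\section{Introduction}

On a compact $4$-manifold with $b^+\geq2$, a symplectic form forces some
Seiberg-Witten invariant to be non-zero \cite{taubes}, while a metric of
positive scalar curvature forces all of them to be zero \cite{witten}.
Much less is understood about the effect of negative curvature. Recall that
an oriented Riemannian $4$-manifold is {\em anti-self-dual} if the part
$W_+$ of its Weyl curvature acting on the bundle $\Lambda^+$ of self-dual
$2$-forms vanishes. In \cite{leb}, LeBrun proposed the following.

\begin{conjecture}\label{conj}
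A compact anti-self-dual Einstein $4$-manifold with scalar curvature $s<0$
has no non-zero Seiberg-Witten invariants for its given orientation.
\end{conjecture}

The known manifolds of this kind are the real-hyperbolic ones, and the
complex-hyperbolic ones with their orientation reversed. For certain
real-hyperbolic manifolds, the conjecture has been verified by topological
methods. Agol and Lin \cite{al} found examples containing separating
$L$-spaces; explicit ones were given by Battista, Ferrari and Santoro
\cite{bfs}, and Zhang \cite{zhang} counted commensurability classes of
examples. Lin and Martelli \cite{lm1} treated the Davis manifold using
adjunction inequalities. In the opposite direction, they recently
constructed hyperbolic orbifolds with cone angle $\pi$ whose underlying
spaces are symplectic manifolds \cite{lm2}.

The best criterion applying to the whole class of manifolds in
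Conjecture~\ref{conj} appears still to be that of \cite{leb}. Its starting
point is Armstrong's theorem \cite{arm1} that no non-zero self-dual
harmonic $2$-form on such a manifold has constant length. LeBrun measured
the variation of the length by two invariants, $\theta$ and $\nu$, and
proved that the Seiberg-Witten invariants vanish when $s=-12$ and
$\nu\geq2-\sqrt3$. The only information about $\theta$ used there is that it
is non-zero, and he suggested seeking a quantitative form of Armstrong's
theorem.

This paper gives two lower bounds for $\theta$. The first is explicit, and
lowers the threshold for $\nu$ to $0.262$ (Theorem~\ref{A}). The second is
ineffective, but depends only on the ratio of the signature to the Euler
characteristic; it gives a vanishing theorem with no hypothesis on harmonic
forms (Theorem~\ref{B}). The new arguments concern harmonic forms, and the
gauge-theoretic input is taken unchanged from \cite{leb}. The numerical gain
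is modest, and the results fall short of a proof of Conjecture~\ref{conj}.

\section{Harmonic $2$-Forms}

Throughout, $(M,g)$ is a compact, connected, oriented, anti-self-dual
Einstein $4$-manifold with $s=-12$, so that its Ricci tensor is $-3g$. We
write $\mathcal H^+_g$ for its space of self-dual harmonic $2$-forms,
$\Delta=d^*d$ for the positive Laplacian on functions, and $\av_U$ for the
average over a set $U$. Integrals are over $M$, with respect to the
Riemannian measure, unless otherwise indicated. The zero set of a non-zero
$\phi\in\mathcal H^+_g$ has measure zero \cite{baer}, and is ignored in
integrals.

\begin{defn}[LeBrun]
For $\phi\in\mathcal H^+_g-0$, put $\rho=|\phi|$, and define
$\theta(\phi)\in[0,\pi/2)$ and $\nu(\phi)$ by
$$\cos\theta(\phi)=\frac{\av_M\rho}{(\av_M\rho^2)^{1/2}},\qquad
\nu(\phi)=\frac{\int|d\sqrt\rho|^2}{\int\rho}.$$
The infima of these quantities over $\mathcal H^+_g-0$ are denoted by
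$\theta(M,g)$ and $\nu(M,g)$.
\end{defn}

Neither quantity changes when $\phi$ is multiplied by a non-zero constant.
If $\av_M\rho=1$, then
\begin{equation}\label{norm}
\tan^2\theta(\phi)=\av_M(\rho-1)^2,\qquad
4\nu(\phi)=\av_M\frac{|d\rho|^2}{\rho}.
\end{equation}
To bound $\theta$ from below in terms of $\nu$, we must therefore prevent
$\rho$ from varying on very small scales. This is possible because
$\nabla\phi$, like $\phi$, satisfies an equation which does not involve
$W_-$. The first two assertions below are standard, (\ref{kato}) being the
refined Kato inequality \cite{seaman}.

\begin{prop}\label{boch}
Let $\phi\in\mathcal H^+_g$, and put $\rho=|\phi|$ and $E=|\nabla\phi|^2$.
Then there is a smooth function $S\geq0$ such that
\begin{align}
|d\rho|^2&\leq\tfrac23E\quad\text{where }\rho\neq0,\label{kato}\\
\Delta\rho^2&=8\rho^2-2E,\label{b1}\\
\Delta E&=18E-12\rho^2-S.\label{b2}
\end{align}
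\end{prop}
\begin{proof}
Regard self-dual forms as skew endomorphisms of $TM$, and choose a local
frame $I_1,I_2,I_3$ of $\Lambda^+$ satisfying the quaternion relations.
Rescaling the norm on $\Lambda^+$ by a constant, we take this frame to be
orthonormal. Write $\nabla_Y\phi=\sum_i\langle A_i,Y\rangle I_i$. Then
$E=\sum|A_i|^2$, and $d^*\phi=0$ says that
\begin{equation}\label{dirac}
I_1A_1+I_2A_2+I_3A_3=0.
\end{equation}
Where $\rho\neq0$ we may arrange that $\phi=\rho I_1$, so that
$A_1=\nabla\rho$. By (\ref{dirac}), $|A_1|^2\leq2(|A_2|^2+|A_3|^2)$, which
is (\ref{kato}). Since $W_+=0$ and $s=-12$, the Weitzenb\"ock formula for
self-dual forms reads $\nabla^*\nabla\phi=4\phi$, and this gives (\ref{b1}).

The curvature $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ of $\Lambda^+$ is
determined by $W_+$ and the Ricci tensor. It is therefore given by the same
formula as on hyperbolic space, namely
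\begin{equation}\label{curv}
R(X,Y)\psi=\sum_i\langle I_iX,Y\rangle\,I_i\times\psi,\qquad
I_i\times\psi:=\tfrac12[I_i,\psi].
\end{equation}
In particular, it is parallel. If $e_1,\dots,e_4$ is an orthonormal frame,
the Ricci identities thus give
$$(\nabla^*\nabla\nabla\phi)(Y)=\nabla_Y(\nabla^*\nabla\phi)+3\nabla_Y\phi
-2\sum_aR(e_a,Y)\nabla_{e_a}\phi.$$
By (\ref{curv}), the $I_3$-component of the last sum is
$\langle I_1A_2-I_2A_1,Y\rangle$. Applying $I_3$ to (\ref{dirac}) shows that
$I_1A_2-I_2A_1=-A_3$. The other components follow by cyclic permutation, so
the sum is $-\nabla_Y\phi$. Hence $\nabla^*\nabla\nabla\phi=9\nabla\phi$,
and
$$\Delta E=18E-2|\nabla^2\phi|^2.$$

Finally, split $\nabla^2\phi$ orthogonally into its pure-trace, skew, and
trace-free symmetric parts in the two derivative indices. The first has
squared norm $\frac14|4\phi|^2=4\rho^2$. The second has squared norm
$$\tfrac14\sum_{a,b}|R(e_a,e_b)\phi|^2=\sum_i|I_i\times\phi|^2=2\rho^2.$$
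Thus $S=2|\nabla^2\phi|^2-12\rho^2$ is non-negative, and (\ref{b2}) follows.
\end{proof}

These relations lead to our main result, whose proof is completed in
\S\ref{van}.

\begin{main}\label{A}
Let $(M,g)$ be a compact anti-self-dual Einstein $4$-manifold, normalized so
that $s=-12$, and suppose that $b^+(M)\geq2$. If
$$\nu(M,g)\geq0.262,$$
then every Seiberg-Witten invariant of $M$ is zero for the given
orientation.
\end{main}

\section{Estimates for the Angle}

Let $P_t=e^{-t\Delta}$ be the heat semigroup on functions. Each $P_t$ is
self-adjoint, and preserves positivity, constants and integrals. Fix $T>0$
by
$$e^{-14T}=\tfrac3{10}.$$
Our first lemma is in the spirit of the local reverse Poincar\'e
inequalities of Bakry and Ledoux; see \cite{bgl}.

\begin{lem}\label{grad}
Every $\phi\in\mathcal H^+_g$ satisfies the pointwise inequality
$$E+9\rho^2\leq16.8\,P_T(\rho^2).$$
\end{lem}
\begin{proof}
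Put $h_6=E+6\rho^2$ and $h_{20}=E-\rho^2$. By (\ref{b1}) and (\ref{b2}),
$\Delta h_\lambda=\lambda h_\lambda-S$ for $\lambda=6$ and $\lambda=20$.
Hence
$$P_Th_\lambda=e^{-\lambda T}h_\lambda+\int_0^Te^{-\lambda(T-t)}P_tS\,dt.$$
Since $P_tS\geq0$, the integral is at least as large for $\lambda=6$ as for
$\lambda=20$. Subtracting the two identities, we obtain
$$7P_T(\rho^2)\geq e^{-6T}\left(h_6-\tfrac3{10}h_{20}\right)
=\tfrac7{10}e^{-6T}(E+9\rho^2).$$
It remains to note that $e^{6T}=(10/3)^{3/7}<1.68$, because
$1.68^7>37.7>1000/27$.
\end{proof}

We will apply this estimate where $\rho$ is small. There is no uniform upper
bound for $\rho$ at our disposal, so we need to control the contribution of
its large values to $P_T(\rho^2)$. Write $y_+=\max(y,0)$.

\begin{lem}\label{tail}
Let $b>0$, and let $\rho\geq0$ and $k$ be continuous functions on $M$ with
$0\leq k\leq8(1-\rho/b)_+$. Then
$$\int k\,P_T(\rho^2)\leq b^2\int k+8\int(\rho-b)_+^2.$$
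\end{lem}
\begin{proof}
Replacing $\rho$ by $\rho/b$, we may assume that $b=1$. Set
$$x=(1-\rho)_+,\qquad z=(\rho-1)_+,\qquad Q=P_{T/2},\qquad p=Qx.$$
Then $0\leq p\leq1$ and $\rho^2-1\leq2z+z^2-x$. Since $z=z\sqrt{1-x}$, the
Cauchy-Schwarz inequality for the heat kernel gives
$(Qz)^2\leq(1-p)Q(z^2)$. Therefore, at each point,
$$p\,Q(\rho^2-1)\leq2p\,Qz-p^2+p\,Q(z^2)\leq(Qz)^2+p\,Q(z^2)\leq Q(z^2).$$
As $0\leq Qk\leq8p$, it follows that $(Qk)\,Q(\rho^2-1)\leq8Q(z^2)$,
whatever the sign of $Q(\rho^2-1)$. Since $P_T=Q^2$ and $Q$ is self-adjoint,
$$\int k\,P_T(\rho^2-1)=\int(Qk)\,Q(\rho^2-1)\leq8\int z^2,$$
which is the assertion.
\end{proof}

The next step removes the singular weight $1/\rho$ from (\ref{norm}). Define
functions $q$ and $k$ on $[0,\infty)$ by
$$\begin{array}{lll}
q(\rho)=2+3x+3x^2,&\quad k(\rho)=x+7x^2,&\quad\text{if }\rho=1-x\leq1,\\[3pt]
q(\rho)=2\rho^{-3/2},&\quad k(\rho)=0,&\quad\text{if }\rho\geq1.
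\end{array}$$
Then $q$ is $C^1$, $k$ is continuous, and
\begin{equation}\label{qk}
q+\tfrac23\rho\,q'=k,\qquad q-\frac2\rho\leq k,\qquad0\leq k\leq8(1-\rho)_+,
\end{equation}
where $q'=dq/d\rho$. For the middle inequality when $\rho\leq1$, observe
that $\rho q-2=x-3x^3$ and $\rho k=x+6x^2-7x^3$.

\begin{lem}\label{parts}
Every $\phi\in\mathcal H^+_g-0$ satisfies $\nu(\phi)\leq2$ and
$$\int\frac{|d\rho|^2}\rho\leq\int\left[k(\rho)E+8\rho-4\rho^2q(\rho)\right].$$
\end{lem}
\begin{proof}
Put $a=|d\rho|^2$ and $\rho_\varepsilon=\sqrt{\rho^2+\varepsilon^2}$. By
(\ref{b1}),
$$-\Delta\rho_\varepsilon
=\frac{E-|d\rho_\varepsilon|^2-4\rho^2}{\rho_\varepsilon}
\geq\frac{E-a}{\rho_\varepsilon}-4\rho$$
almost everywhere. Integration and monotone convergence give
\begin{equation}\label{flux}
\int\frac{E-a}\rho\leq4\int\rho.
\end{equation}
By (\ref{kato}), $a\leq2(E-a)$. Thus $a/\rho$ and $E/\rho$ are integrable,
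and we recover the bound $\nu(\phi)\leq2$ of \cite{leb}.

The vector field $\frac12q(\rho)\nabla\rho^2$ is Lipschitz, so its
divergence $q(E-4\rho^2)+\rho q'a$ has integral zero. Together with
(\ref{flux}), this shows that
$$\int\frac a\rho\leq\int\left[\frac{3a-2E}\rho+qE+\rho q'a\right]
+\int\left(8\rho-4\rho^2q\right).$$
The expression in square brackets is affine in $a$, and $0\leq a\leq\frac23E$.
Its values at the two endpoints are $(q-2/\rho)E$ and
$(q+\frac23\rho q')E$. By (\ref{qk}), both are at most $kE$.
\end{proof}

\begin{thm}\label{angle}
Every $\phi\in\mathcal H^+_g-0$ satisfies
$$4\nu(\phi)\leq142\tan^2\theta(\phi)+0.06.$$
Consequently, $4\nu(M,g)\leq142\tan^2\theta(M,g)+0.06$ whenever
$b^+(M)\geq1$.
\end{thm}
\begin{proof}
Normalize $\phi$ so that $\av_M\rho=1$. By (\ref{qk}), Lemma~\ref{tail}
applies to $k(\rho)$ with $b=1.02$. Since $16.8\,b^2<17.5$, Lemmas
\ref{grad} and \ref{tail} give
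$$\int k(\rho)E\leq\int\left[k(\rho)(17.5-9\rho^2)+134.4\,(\rho-1.02)_+^2\right].$$
Lemma~\ref{parts} then shows that $4\nu(\phi)\leq\av_MF(\rho)$, where
$$F(\rho)=k(\rho)(17.5-9\rho^2)+8\rho-4\rho^2q(\rho)+134.4\,(\rho-1.02)_+^2.$$
We claim that $F\leq G$ on $[0,\infty)$, where
$$G(\rho)=142(\rho-1)^2-1.5(\rho-1)+0.06.$$
All the decimals in the following verification are exact.

If $\rho=1-x\leq1$, then
\begin{align*}
F&=(x+7x^2)(8.5+18x-9x^2)-4(1-x)(x-3x^3)\\
&=4.5x+81.5x^2+129x^3-75x^4,
\end{align*}
and so
\begin{align*}
G-F&=75x^4-129x^3+60.5x^2-3x+0.06\\
&=75(x^2-0.86x+0.02)^2+(2.03x^2-0.42x+0.03).
\end{align*}
The last quadratic has negative discriminant, so $G-F>0$.

If $\rho=1+z\geq1$, then
$$8\rho-4\rho^2q=8\rho-8\sqrt\rho=4z+4(\sqrt\rho-1)^2\leq4z+z^2.$$
Hence
$$G-F\geq\begin{cases}
141z^2-5.5z+0.06,&0\leq z\leq0.02,\\
6.6z^2-0.124z+0.00624,&z\geq0.02.
\end{cases}$$
Both quadratics have negative discriminant, and the claim follows.

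By (\ref{norm}), $\av_MG(\rho)=142\tan^2\theta(\phi)+0.06$, which proves the
first assertion. The second follows by using $\nu(M,g)\leq\nu(\phi)$ and
taking the infimum over $\phi$.
\end{proof}

Theorem~\ref{angle} gives no information when $\nu$ is very small. We next
show that $\theta$ stays away from zero in that case too. Let $\chi$ and
$\tau$ be the Euler characteristic and signature of $M$. The Gauss-Bonnet
and signature formulas give
\begin{equation}\label{gb}
2\chi+3\tau=\frac{6\vol(M)}{4\pi^2},\qquad
2\chi-3\tau=\frac1{4\pi^2}\int\left(6+2|W_-|^2\right).
\end{equation}
We will use three published results. Here $\mathcal R$ is the full curvature
tensor.
\begin{enumerate}
\item[(i)] {\em The local form of Armstrong's theorem} (\cite{arm2}; see
also \cite{aad}). An anti-self-dual Einstein $4$-manifold with $s<0$,
complete or not, carries no closed self-dual $2$-form of constant non-zero
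length.
\item[(ii)] {\em The $\varepsilon$-regularity theorem of Cheeger and Tian}
\cite{ct}. There are universal constants $\varepsilon_0,c>0$ with the
following property. If a complete Einstein $4$-manifold has Ricci tensor
$-3g$, if $r\leq1$, and if $\int_{B(p,r)}|\mathcal R|^2\leq\varepsilon_0$,
then $|\mathcal R|\leq cr^{-2}$ on $B(p,r/2)$.
\item[(iii)] {\em The mean value inequality} \cite{sc}. On a complete
$4$-manifold with Ricci curvature at least $-3g$, a smooth function
$u\geq0$ with $\Delta u\leq8u$ satisfies
$\sup_{B(p,r/2)}u\leq C\av_{B(p,r)}u$ for $r\leq1$, where $C$ is universal.
\end{enumerate}

\begin{thm}\label{gap}
For each $\kappa\geq1$ there is a number $\delta(\kappa)\in(0,\pi/2)$ such
that $\theta(M,g)\geq\delta(\kappa)$ whenever $b^+(M)\geq1$ and
$2\chi-3\tau\leq\kappa(2\chi+3\tau)$.
\end{thm}
\begin{proof}
If not, there are manifolds $(M_j,g_j)$ satisfying the hypotheses, and
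self-dual harmonic forms $\phi_j$ whose lengths $\rho_j$ obey
$$\av_{M_j}\rho_j=1,\qquad t_j:=\av_{M_j}(\rho_j-1)^2\longrightarrow0.$$
By (\ref{gb}), $\av_{M_j}|\mathcal R|^2\leq L$ for some $L$ depending only
on $\kappa$.

We first choose base points. By Bishop-Gromov comparison, there is a
universal $D$ such that $\vol B(p,2r)\leq D\vol B(p,r)$ and
$\vol B(p,r)\leq Dr^4$ for all $r\leq1$. If $p\in B(y,r)$, it follows that
$\vol B(y,r)\leq D\vol B(p,r)$. Thus, for any continuous $h\geq0$,
$$\int\left(\av_{B(p,r)}h\right)d\mu(p)
=\int h(y)\int_{B(y,r)}\frac{d\mu(p)}{\vol B(p,r)}\,d\mu(y)\leq D\int h.$$
Fix $r\in(0,1]$ with $3D^2Lr^4\leq\varepsilon_0$. By Markov's inequality,
each of the conditions
\begin{equation}\label{good}
\av_{B(p,r)}|\mathcal R|^2\leq3DL,\qquad
\av_{B(p,r)}(\rho_j-1)^2\leq3Dt_j
\end{equation}
fails on at most a third of the volume of $M_j$. Choose a point $p_j$ at
which both hold. By (ii), the curvature is bounded on $B(p_j,r/2)$,
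uniformly in $j$. By (\ref{b1}) and (iii), so is $\rho_j$.

Now pull back $g_j$ and $\phi_j$ by the exponential map at $p_j$ to a ball
in $T_{p_j}M_j$ of small fixed radius. The resulting Einstein metrics have
bounded curvature, and their injectivity radii at the origin are bounded
below. In harmonic coordinates on a smaller fixed ball, a subsequence
therefore converges smoothly to an anti-self-dual Einstein metric with
$s=-12$. The pulled-back forms are bounded and harmonic, so by interior
elliptic estimates a further subsequence converges smoothly to a closed
self-dual form $\phi_\infty$.

In particular, $|\nabla\phi_j|$ is uniformly bounded on $B(p_j,r_1)$ for
some fixed $r_1\in(0,r/2)$. Suppose that $|\rho_j-1|\geq\eta>0$ at a point
of $B(p_j,r_1/2)$. Then $|\rho_j-1|\geq\eta/2$ on a ball about that point
whose radius is independent of $j$. By Bishop-Gromov comparison, this ball
occupies a definite fraction of the volume of $B(p_j,r)$, which contradicts
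(\ref{good}) for large $j$. Hence $\rho_j\to1$ uniformly on $B(p_j,r_1/2)$.
It follows that $|\phi_\infty|\equiv1$ near the origin, contrary to (i).
\end{proof}

\section{Vanishing Theorems}\label{van}

Suppose now that $b^+(M)\geq2$. As in \cite{leb}, Seiberg-Witten invariants
include those defined by moduli spaces of positive dimension. Let $c_1$ be
the first Chern class of a spin$^c$ structure with non-zero invariant, and
let $c_1^+$ be its projection to $\mathcal H^+_g$. With $\nu=\nu(M,g)$ and
$\theta=\theta(M,g)$, we then have
\begin{equation}\label{lebrun}
1\leq\frac{(c_1^+)^2}{2\chi+3\tau}\leq\frac{(2-\nu)^2\cos^2\theta}3.
\end{equation}
The upper bound is LeBrun's theorem \cite[\S4]{leb}. The lower bound holds
because $(c_1^+)^2\geq c_1^2$ and the expected dimension
$\frac14(c_1^2-2\chi-3\tau)$ of the moduli space is non-negative.

In the absence of information about $\nu$ and $\theta$, (\ref{lebrun}) gives
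the constant $4/3$. Armstrong's theorem makes this bound strict on each
manifold, by an amount which might tend to zero as the manifold varies.
Theorem~\ref{gap} provides a uniform improvement.

\begin{main}\label{B}
For each $\kappa\geq1$ there is an $\varepsilon(\kappa)>0$ with the
following property. Let $(M,g)$ be a compact anti-self-dual Einstein
$4$-manifold with $s<0$, $b^+(M)\geq2$ and
$2\chi-3\tau\leq\kappa(2\chi+3\tau)$. Then the Seiberg-Witten invariant is
zero for every spin$^c$ structure with
$$(c_1^+)^2>\left(\tfrac43-\varepsilon(\kappa)\right)(2\chi+3\tau).$$
\end{main}
\begin{proof}
Rescale $g$ so that $s=-12$; this does not change $c_1^+$. Since
$0\leq\nu\leq2$ and $\theta\geq\delta(\kappa)$, the right-hand side of
(\ref{lebrun}) is at most $\frac43\cos^2\delta(\kappa)$. We may thus take
$\varepsilon(\kappa)=\frac43\sin^2\delta(\kappa)$.
\end{proof}

\begin{cor}
There is a universal $\varepsilon>0$ such that, on every compact oriented
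real-hyperbolic or reverse-oriented complex-hyperbolic $4$-manifold with
$b^+\geq2$, each spin$^c$ structure with non-zero Seiberg-Witten invariant
satisfies
$$(c_1^+)^2\leq\left(\tfrac43-\varepsilon\right)(2\chi+3\tau).$$
\end{cor}
\begin{proof}
In the two cases we have $\tau=0$ and $\chi=-3\tau$, respectively. Thus
Theorem~\ref{B} applies with $\kappa=3$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{A}.}
Suppose that $\nu\geq0.262$ and that some Seiberg-Witten invariant is
non-zero. Since $\nu\leq2$, (\ref{lebrun}) gives
$$\tan^2\theta\leq\frac{(2-\nu)^2}3-1\leq\frac{1.738^2}3-1<0.0069.$$
Theorem~\ref{angle} then yields
$$1.048\leq4\nu\leq142\cdot0.0069+0.06=1.0398,$$
a contradiction.\hfill\rule{.5em}{1em}

\medskip
As with LeBrun's original criterion, we do not know a hyperbolic manifold
for which the hypothesis of Theorem~\ref{A} has been verified. It would also
be valuable to make Theorem~\ref{gap} effective: by (\ref{lebrun}), any value
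$\delta(3)>\pi/6$ would settle Conjecture~\ref{conj} for all real-hyperbolic
and reverse-oriented complex-hyperbolic manifolds with $b^+\geq2$.

\end{document}
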